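\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[mathscr]{eucal}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}

\newcommand{\E}{\mathbb{E}}
\newcommand{\TS}{\mathrm{T}\Sigma}
\newcommand{\TB}{\mathrm{TB}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
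\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\Form}{\mathrm{Form}}
\newcommand{\Coalg}{\mathrm{Coalg}}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\Pro}{\mathrm{Pro}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\dd}{\mathfrak{d}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\colim}{colim}

\title{Descent for topological symmetric and braid homologies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Topological symmetric homology, topological braid homology, free $\mathbb{E}_n$-ring, descent, commutator filtration}
\subjclass[2020]{Primary: 55P43, 16E40. Secondary: 14A22, 18N60, 19D55, 55P60}

\begin{document}

\begin{abstract}
Topological symmetric homology and topological braid homology are known to compute the free $\E_\infty$-ring and the free $\E_2$-ring on an $\E_1$-ring. We extend these universal properties to noncommutative targets. Together with its canonical coalgebra structure, either theory determines the maps into every connective $\E_1$-ring on whose homotopy groups commutators act nilpotently. We then classify the connective coalgebras for the free $\E_n$-algebra on an $\E_m$-algebra, for all $1\le m<n\le\infty$ and over any connective base. For $m\geq 2$ the free functor is comonadic on all connective algebras. For $m=1$ the coalgebras are noncommutative formal thickenings, and we show that these cannot be replaced by complete rings. As an application, we express the algebraic $K$-theory of any connective homotopy commutative $\E_1$-ring as a totalization of $K$-theories of $\E_\infty$-rings.
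\end{abstract}

\maketitle

\section{Introduction}

Trace methods approach the algebraic $K$-theory of a ring spectrum through invariants assembled from its tensor powers. The basic example is topological Hochschild homology, which comes from the cyclic category. For commutative input, McClure--Schw\"anzl--Vogt \cite{MSV97} characterized it by a universal property. Replacing the cyclic category by other crossed simplicial groups \cite{FL91} leads to further theories, constructed for ring spectra in \cite{AMP24}. Two of them are topological symmetric homology $\TS$ and topological braid homology $\TB$.

In \cite{ACGMP26}, Angelini-Knoll, Chan, Gerhardt, Merling, and P\'eroux prove that $\TS(R)$ is the free $\E_\infty$-ring on the $\E_1$-ring $R$. That is,
\[
\Map_{\E_1}(R,S)\simeq \Map_{\E_\infty}(\TS(R),S)
\]
whenever $S$ is an $\E_\infty$-ring. They prove the corresponding statement for $\TB$ and $\E_2$-rings. Blans and Linskens \cite{BL26} give a colimit formula of this kind for any map of operads, and Berest and Ramadoss \cite{BR26} treat algebraic symmetric homology over any commutative ring.

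In this paper we ask what $\TS(R)$ knows about maps from $R$ to \emph{noncommutative} rings, and hence about $R$ itself. As an $\E_\infty$-ring it forgets a great deal. It vanishes on matrix rings, and $\TS(\Sigma^\infty_+\Omega X)$ depends only on the suspension spectrum of the connected space $X$ \cite[\S\S3.2, 5.2]{ACGMP26}. However, the unit $R\to \TS(R)$ induces a map $\TS(R)\to\TS(\TS(R))$. This makes $\TS(R)$ a coalgebra over the comonad $\TS$ on $\E_\infty$-rings, and it gives a cosimplicial resolution $R\to \TS^{\bullet+1}(R)$. We determine exactly what this structure retains for connective rings.

Call a connective $\E_1$-ring $S$ \emph{NC-nilpotent} if each $\pi_jS$ has a finite filtration by $\pi_0S$-bimodules such that the left and right actions agree on each quotient. For discrete rings this notion is due to Kapranov \cite{Kap98}. Examples include all connective $\E_1$-rings which are homotopy commutative, all those whose $\pi_0$ is a quotient of a subring of $\mathbb{Q}$, and the group algebras $\mathbb{F}_p[G]$ of finite $p$-groups. Our first result extends the universal property to these targets.

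\begin{introtheorem}[Theorem~\ref{thm:completion} and Corollary~\ref{cor:maps}]\label{thmA}
Let $R$ be any $\E_1$-ring and let $S$ be an NC-nilpotent $\E_1$-ring. Then
\[
\Map_{\E_1}(R,S)\simeq \Map_{\Coalg}(\TS(R),\TS(S))\qquad\text{and}\qquad S\simeq \Tot \TS^{\bullet+1}(S).
\]
For an arbitrary connective $\E_1$-ring $S$, the tower $\{\Tot_s\TS^{\bullet+1}(S)\}_s$ pro-represents the maps from $S$ to truncated NC-nilpotent rings. The map from $S$ to this tower is a pro-isomorphism on homotopy groups if and only if $S$ is NC-nilpotent. The same statements hold for $\TB$.
\end{introtheorem}

When $S$ is an $\E_\infty$-ring the coalgebra $\TS(S)$ is cofree, and the first equivalence becomes the theorem of \cite{ACGMP26}, which is our starting point.

The next question is which coalgebras come from rings. We answer it for the free functor $F$ from $\E_m$-algebras to $\E_n$-algebras over a connective $\E_\infty$-ring $k$. A \emph{formal $\E_1$-algebra} is a pro-object represented by a tower of NC-nilpotent thickenings of a commutative ring $A$. We require that the abelianizations stabilize to $A$, and that the Hochschild homology groups with coefficients in $A$ stabilize. Definition~\ref{def:formal} gives the details for all $m$.

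\begin{introtheorem}[Theorem~\ref{thm:descent} and Corollaries~\ref{cor:m2} and~\ref{cor:unramified}]\label{thmB}
Let $1\le m<n\le\infty$. The functor $F$ induces an equivalence between formal $\E_m$-algebras and connective $\E_n$-algebras with a coalgebra structure. Moreover:
\begin{enumerate}
\item If $m\ge2$, then $F$ is comonadic on the $\infty$-category of all connective $\E_m$-algebras.
\item If $m=1$, then every connective coalgebra $C$ with $\Omega^1_{\pi_0C/\pi_0k}=0$ comes from a unique NC-nilpotent $\E_1$-algebra.
\end{enumerate}
\end{introtheorem}

In particular, connective $\TS$-coalgebras and connective $\TB$-coalgebras form equivalent $\infty$-categories.

The closest earlier result is due to Cohn \cite{Coh16}, who studied this comonad for algebras in chain complexes and related it to a derived form of Kapranov's completion. He obtains an equivalence with coalgebras for $0$-connected algebras. In our terms these are augmented algebras whose $\pi_0$ is the ground ring. His result is a relative form of the Koszul duality theorem of Ching and Harper \cite{CH19}, which also assumes $0$-connectedness. Theorem~\ref{thmB} needs no augmentation, allows arbitrary $\pi_0$, and holds over the sphere spectrum.

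One would like to state Theorem~\ref{thmB} for $m=1$ with complete rings in place of towers. This is impossible, already for the noncommutative affine plane.

\begin{introtheorem}[Proposition~\ref{prop:kapranov} and Theorem~\ref{thm:plane}]\label{thmC}
Let $k$ be a field and form $\TS$ relative to $k$. If $R$ is a finitely generated quasi-free $k$-algebra, then $\Tot\TS^{\bullet+1}(R)$ is Kapranov's NC-completion of $R$. For $R=k\langle x,y\rangle$ this completion $S$ is NC-complete, but neither of the maps
\[
\TS(R)\to\TS(S),\qquad S\to \Tot\TS^{\bullet+1}(S)
\]
is an equivalence. There is no full subcategory of connective $\E_1$-algebras containing $k[x]$ on which $\TS$ is an equivalence onto the connective coalgebras.
\end{introtheorem}

This is analogous to Bousfield's theorem that $S^1\vee S^1$ is $p$-bad \cite{Bou92}, and to Heuts's counterexample to the conjecture of Francis--Gaitsgory \cite{Heu24}. The other hypotheses are also needed. The conclusion of Theorem~\ref{thmB}(2) fails for every smooth $\pi_0$ with $\Omega^1\ne0$, and descent fails for $\E_2$-rings with homotopy in degrees $0$ and $-1$; see Proposition~\ref{prop:smooth} and Example~\ref{ex:nonconnective}.

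Finally, the resolution converges well enough to be used in trace methods.

\begin{introtheorem}[Theorem~\ref{thm:K}]
For every NC-nilpotent $\E_1$-ring $R$, there is an equivalence
\[
K(R)\simeq \Tot K(\TS^{\bullet+1}(R)).
\]
The same holds with $\THH$ or $\TC$ in place of $K$, and with $\TB$ in place of $\TS$.
\end{introtheorem}

The model for these results is the theory of nilpotent completion of spaces, due to Bousfield--Kan \cite{BK72} and Dror \cite{Dro73}, together with Carlsson's completion with respect to $\Omega^\infty\Sigma^\infty$ \cite{Car91}. As in \cite{Dun97,CH19}, we begin with a connectivity estimate for cubes. For $m=1$ this estimate does not give convergence; it shows only that the partial totalizations are connective. We then use the cotangent complex to show that $F$ commutes with the tower of partial totalizations up to pro-isomorphism. This is Proposition~\ref{prop:key}, the main step of the paper.

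\section{Nilpotent algebras}

In this section we introduce NC-nilpotent algebras and show that towers of them are controlled by the cotangent complex.

\subsection{Free algebras}

\begin{notation}
Fix a connective $\E_\infty$-ring $k$. Modules, algebras, and unadorned tensor products are taken over $k$. A discrete algebra is thus an ordinary $\pi_0k$-algebra. A module is \emph{$j$-connective} if $\pi_i=0$ for $i<j$, and \emph{truncated} if $\pi_i=0$ for large $i$. For $1\le m\le\infty$, let $\Alg_m$ be the $\infty$-category of connective $\E_m$-algebras.

For $1\le m<n\le\infty$, let $U$ be the forgetful functor from $\E_n$-algebras to $\E_m$-algebras and let $F$ be its left adjoint. We write $T=UF$ for the monad and $W=FU$ for the comonad. Statements which do not involve $F$ hold for all $1\le m\le \infty$ unless we say otherwise, and we also apply them with $n$ in place of $m$.
\end{notation}

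The free $\E_m$-algebra on a module $V$ is
\[
\Free_m(V)=\bigoplus_{r\ge0}\bigl(\Sigma^\infty_+\E_m(r)\otimes_{\mathbb S} V^{\otimes r}\bigr)_{h\Sigma_r}.
\]
Every $\E_m$-algebra $R$ is naturally the realization of its monadic resolution $[q]\mapsto \Free_m^{q+1}(R)$. Both $F$ and $U$ preserve realizations, and $F\circ\Free_m\simeq\Free_n$. Hence $F$ preserves connectivity. The link with crossed simplicial groups is the following result.

\begin{theorem}[{\cite[Theorem 3.2.1, Corollaries 3.2.3 and 4.4.3]{ACGMP26}}]
Let $m=1$. Then $FR$ is the colimit of the bar construction $[q]\mapsto R^{\otimes q+1}$ over the symmetric category $\Delta\Sigma$ if $n=\infty$, and over the braided category $\Delta\mathrm{B}$ if $n=2$. That is, $F=\TS$ and $F=\TB$ in these two cases.
\end{theorem}

\subsection{The commutator filtration}

Let $B$ be a discrete algebra and $M$ a $B$-bimodule. Set $\Gamma^0M=M$, and let $\Gamma^{i+1}M$ be the sub-bimodule generated by the elements $[b,u]=bu-ub$ with $b\in B$ and $u\in\Gamma^iM$. We call $M$ \emph{central} if $\Gamma^1M=0$. A central bimodule is the same as a module over $B^{\ab}=B/\Gamma^1B$.

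The identity $[u,b]v=[uv,b]-u[v,b]$ and induction on $i$ give $\Gamma^iB\cdot\Gamma^jB\subset\Gamma^{i+j}B$. It follows that $\Gamma^\bullet B$ is the NC-filtration of \cite[\S1.1]{Kap98}. Its associated graded is a commutative Poisson algebra, with bracket of degree one.

\begin{definition}
An algebra $Y\in\Alg_m$ is \emph{NC-nilpotent} if for each $j\ge0$ there is an $i$ with $\Gamma^i\pi_jY=0$. Let $\Nil_m\subset\Alg_m$ be the full subcategory of truncated NC-nilpotent algebras.

Let $A$ be a discrete commutative algebra. A \emph{thickening} of $A$ is an NC-nilpotent algebra $Y$ with a map $Y\to A$ such that $\pi_0Y\to A$ is surjective with nilpotent kernel $I$.
\end{definition}

For $m\ge2$ every object of $\Alg_m$ is NC-nilpotent. For $R\in\Alg_m$ we write $R^{\ab}=(\pi_0R)^{\ab}$. By adjunction, $\pi_0FR\cong R^{\ab}$. Every NC-nilpotent $Y$ is a thickening of $Y^{\ab}$, and $F$ takes thickenings of $A$ to thickenings of $A$.

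A map $Y\to A$ which is surjective on $\pi_0$ is a thickening if and only if $I$ and each $\pi_jY$ with $j\geq1$ have finite filtrations by sub-bimodules whose quotients are $A$-modules, regarded as central bimodules. To obtain such filtrations, refine those induced by $\Gamma^\bullet$ using the powers of $I$.

We recall the classification of square-zero extensions. For $Y\in\Alg_m$, a discrete $\E_m$-module $M$ over $Y$ is a $\pi_0Y$-bimodule if $m=1$, and a $\pi_0Y$-module if $m\ge2$. A derivation $d\colon Y\to Y\oplus M[j+1]$ determines an extension $Y^d\to Y$, the pullback of $d$ along the zero derivation.

\begin{theorem}[{\cite[Theorem 7.4.1.26]{HA}}]\label{thm:sqz}
Let $j\ge1$. The construction $d\mapsto Y^d$ is an equivalence from the $\infty$-category of derivations $Y\to Y\oplus M[j+1]$ with $M$ discrete to the $\infty$-category of maps $Y'\to Y$ whose fiber is concentrated in degree $j$. For $j=0$ and $Y$ discrete, it is an equivalence onto the surjections of discrete $\E_m$-algebras with square-zero kernel.
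\end{theorem}

For an $A$-module $M$, let $A\oplus M$ be the trivial square-zero $\E_\infty$-algebra. Given a map $Y\to A$, the trivial extension $Y\oplus M$ is the pullback $Y\times_A(A\oplus M)$. The next lemma extends \cite[Proposition 1.2.3]{Kap98}.

\begin{lemma}\label{lem:postnikov}
Let $Y$ be a truncated thickening of $A$. There is a finite sequence of truncated thickenings $Y=Y_N\to\dots\to Y_0=A$ in which each step has the form
\[
Y_{i+1}\simeq Y_i\times_{A\oplus M[j+1]}A
\]
over $A$, for some $j\geq0$ and some discrete $A$-module $M$.
\end{lemma}

\begin{proof}
Choose filtrations of $I$ and of the $\pi_jY$ as above, and induct on their total length. Suppose $Y\ne A$. Let $j$ be the top degree of $Y$, and let $M$ be the smallest nonzero term of the filtration in that degree.

There is a map of thickenings $Y\to Y'$ with fiber $M[j]$. If $j=0$, take $Y'=Y/M$, and note that $M^2\subset IM=0$. If $j\geq1$, compose the derivation classifying $Y\to\tau_{<j}Y$ with $\pi_jY\to\pi_jY/M$, and let $Y'$ be the resulting extension. By Theorem~\ref{thm:sqz},
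\[
Y\simeq Y'\times_{Y'\oplus M[j+1]}Y'\simeq Y'\times_{A\oplus M[j+1]}A.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:generate}
Let $h\to h'$ be a natural transformation between functors on $\Nil_m$ of the form $\colim_s\Map(X_s,-)$, where $X_\ast$ is a tower in $\Alg_m$. If it is an equivalence on all truncated connective $\E_\infty$-algebras, then it is an equivalence.
\end{corollary}

\begin{proof}
Both functors preserve pullbacks. Apply Lemma~\ref{lem:postnikov} to $Y\to Y^{\ab}$.
\end{proof}

\subsection{The cotangent complex}

Let $A$ be a discrete commutative algebra and let $R\to A$ be a map in $\Alg_m$. We write $L(R)$, or $L_m(R)$ if needed, for the derived indecomposables of the augmented $\E_m$-$A$-algebra $A\otimes R$. This connective $A$-module is characterized by
\[
\Map_A(L(R),M)\simeq\Map_{/A}(R,A\oplus M).
\]
By adjunction there is a natural equivalence
\begin{equation}\label{eq:LF}
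L_n(FR)\simeq L_m(R).
\end{equation}
For finite $m$, indecomposables are computed by the $m$-fold bar construction over $A$ \cite{BM11,Fra13}. Passing to the diagonal of this $m$-fold simplicial object gives a natural equivalence
\begin{equation}\label{eq:bar}
A\oplus\Sigma^mL(R)\simeq \mathrm{Bar}^{(m)}(A\otimes R)\simeq\bigl|\,[p]\mapsto A\otimes R^{\otimes p^m}\bigr|.
\end{equation}
For $m=1$ this is $A\otimes_{A\otimes R}A$, the Hochschild homology $\THH(R/k;A)$.

\begin{definition}
A module-valued functor $\Phi$ on $\Alg_m$, or on $(\Alg_m)_{/A}$, is \emph{of bar type} if it is the realization of a simplicial functor with terms $\Phi_p(R)\simeq E_p\otimes R^{\otimes r_p}$, for connective modules $E_p$ and integers $r_p\geq0$.
\end{definition}

The functor \eqref{eq:bar} is of bar type, as is $\THH(-/k)$. We handle $m=\infty$ by approximation.

\begin{lemma}\label{lem:approx}
Let $R\in\Alg_\infty$ map to $A$, and let $1\le\ell<\infty$. Let $V_q$ be obtained from the augmentation ideal of $A\otimes R$ by applying $V\mapsto\bigoplus_{r\ge1}(V^{\otimes_Ar})_{h\Sigma_r}$ a total of $q$ times. Then the fiber $D_\ell(R)$ of $L_\ell(R)\to L_\infty(R)$ is naturally the realization of a simplicial module with terms
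\[
\Sigma^{-\ell}\bigoplus_{r\ge2}\bigl((\Sigma^\ell V_q)^{\otimes_Ar}\bigr)_{h\Sigma_r}.
\]
In particular, $D_\ell(R)$ is $\ell$-connective.
\end{lemma}

\begin{proof}
The augmented $\E_\infty$-$A$-algebra $A\otimes R$ is the realization of the free augmented algebras $\mathrm{Sym}_A(V_q)$, and both kinds of indecomposables preserve realizations. On augmented $\E_\infty$-algebras the bar construction is the suspension, so $\mathrm{Bar}^{(\ell)}\mathrm{Sym}_A(V)\simeq\mathrm{Sym}_A(\Sigma^\ell V)$. Thus the $\E_\ell$-indecomposables of $\mathrm{Sym}_A(V)$ are given by the displayed sum, taken over $r\geq1$. The $\E_\infty$-indecomposables are $V$. The comparison map respects the grading in which $V$ has weight one, and it is the identity in that weight.
\end{proof}

We also need a Hurewicz theorem.

\begin{lemma}\label{lem:hurewicz}
Let $X$ be a thickening of $A$, let $I=\ker(\pi_0X\to A)$, and let $j\ge1$. There is a natural isomorphism
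\[
\pi_{j+1}\cofib\bigl(L(X)\to L(\tau_{<j}X)\bigr)\cong \pi_jX/(\Gamma^1\pi_jX+I\pi_jX).
\]
\end{lemma}

\begin{proof}
Write $Y=\tau_{<j}X$, let $Q$ be the cofiber, and let $M$ be a discrete $A$-module. A map $Q\to M[j+1]$ consists of a derivation $d\colon Y\to Y\oplus M[j+1]$ and a map $X\to Y^d$ over $Y$. The latter factors uniquely through $\tau_{\le j}X\simeq Y^{d_0}$, where $d_0$ takes values in $\pi_jX[j+1]$. By Theorem~\ref{thm:sqz}, it amounts to a bimodule map $u\colon\pi_jX\to M$ and an identification $ud_0\simeq d$.

Hence $\Map_A(Q,M[j+1])$ is the discrete set of bimodule maps $\pi_jX\to M$. Since this holds for all $M$, the connective module $Q$ is $(j+1)$-connective. Moreover, $\pi_{j+1}Q$ is the largest quotient of $\pi_jX$ which is an $A$-module.
\end{proof}

\subsection{Towers}

We write $X_\ast$ for a tower $\cdots\to X_1\to X_0$, and regard single objects as constant towers. A tower of abelian groups is \emph{pro-zero} if for each $s$ some transition map into the $s$-th term vanishes. Such towers form a Serre class, so the five lemma and comparison of first quadrant spectral sequences hold modulo them.

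A levelwise map of towers of abelian groups is a \emph{pro-isomorphism} if its kernel and cokernel are pro-zero. We use the same word for a levelwise map of towers of modules or algebras which has this property on each $\pi_j$. Such a map induces an equivalence on limits.

A tower $M_\ast$ of abelian groups is \emph{pro-constant} if $\lim M_s\to M_\ast$ is a pro-isomorphism. Pro-constant towers are closed under pro-isomorphisms, kernels, cokernels, and extensions, and their $\lim^1$ vanishes. Thus, if all $\pi_jX_\ast$ are pro-constant, then $\lim X_s\to X_\ast$ is a pro-isomorphism.

\begin{lemma}\label{lem:proiso}
Functors of bar type, and the functor $L$, preserve pro-isomorphisms of towers of connective algebras.
\end{lemma}

\begin{proof}
Let $V_\ast$ and $V'_\ast$ be towers of connective modules, and suppose each $\pi_jV_\ast$ is pro-zero. The group $\Tor_p^{\pi_*k}(\pi_*V_s,\pi_*V'_s)_q$ depends only on $\pi_{\le q}V_s$ in the first variable, so these groups form a pro-zero tower. Hence each $\pi_j(V_\ast\otimes V'_\ast)$ is pro-zero. Applying this to cofibers shows that tensor products preserve pro-isomorphisms.

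The spectral sequence of a simplicial module now gives the claim for functors of bar type. For $L$, use \eqref{eq:bar} if $m$ is finite, and Lemma~\ref{lem:approx} with $\ell$ large if $m=\infty$.
\end{proof}

\begin{notation}
A tower $X_\ast$ of NC-nilpotent algebras determines an object $\tau X_\ast=\{\tau_{\le s}X_s\}_s$ of $\Pro(\Nil_m)$. Mapping spaces between such objects are given by
\[
\Map(\tau X_\ast,\tau Z_\ast)\simeq {\lim}_{t,j}\colim_s\Map(X_s,\tau_{\le j}Z_t).
\]
Since Postnikov towers converge, $\tau$ is fully faithful on constant towers.
\end{notation}

\begin{proposition}\label{prop:whitehead}
Let $f\colon X_\ast\to Z_\ast$ be a map of towers of thickenings of $A$. The following are equivalent:
\begin{enumerate}
\item $f$ is a pro-isomorphism;
\item $L(f)$ is a pro-isomorphism;
\item $\tau f$ is an equivalence in $\Pro(\Nil_m)$.
\end{enumerate}
\end{proposition}

\begin{proof}
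Lemma~\ref{lem:proiso} shows that (1) implies (2). Applying $\pi_j$ shows that (3) implies (1). Assume (2), and consider the map
\[
\colim_s\Map_{/A}(Z_s,Y)\longrightarrow\colim_s\Map_{/A}(X_s,Y).
\]
It is an equivalence for $Y=A\oplus M[j]$ with $M$ discrete, by the universal coefficient spectral sequence for maps out of $L$. By Lemma~\ref{lem:postnikov} it is an equivalence for every truncated thickening $Y$. The Yoneda lemma shows that $\tau f$ is an equivalence of pro-objects in truncated thickenings of $A$. This implies (3).
\end{proof}

\begin{definition}
A \emph{completion tower} for $R\in\Alg_m$ is a map $R\to X_\ast$ to a tower of NC-nilpotent algebras such that $\colim_s\Map(X_s,Y)\to\Map(R,Y)$ is an equivalence for every $Y\in\Nil_m$.
\end{definition}

The pro-object $\tau X_\ast$, and hence the algebra $\lim X_s$, is then determined by $R$.

\begin{lemma}\label{lem:recognize}
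Let $m<\infty$, let $X_\ast$ be a tower of thickenings of $A=R^{\ab}$, and let $R\to X_\ast$ be a map over $A$. If $L(R)\to L(X_\ast)$ is a pro-isomorphism, then $X_\ast$ is a completion tower for $R$.
\end{lemma}

\begin{proof}
By \eqref{eq:LF} and Proposition~\ref{prop:whitehead}, the map $\tau FR\to\tau FX_\ast$ is an equivalence. By adjunction, the defining condition holds for truncated $\E_n$-algebras $Y$. Now apply Corollary~\ref{cor:generate}.
\end{proof}

\section{The cobar construction}

In this section we attach a tower of thickenings to each connective coalgebra, and we show that $F$ carries this tower back to the coalgebra.

\subsection{Connectivity of cubes}

An $s$-cube $\cX$ of modules is a contravariant functor on the poset of subsets of $\{1,\dots,s\}$. For a subset $\sigma$, let $N_\sigma\cX$ be the total fiber of the restriction of $\cX$ to the subsets of $\sigma$. In particular $N_\emptyset\cX=\cX(\emptyset)$.

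A cosimplicial module $V^\bullet$ has, for each $s$, a codegeneracy $s$-cube $\sigma\mapsto V^{|\sigma|}$. We write $N^sV$ for its total fiber, so that $N_\sigma$ of this cube is $N^{|\sigma|}V$. Recall from \cite[X.6]{BK72} that
\begin{equation}\label{eq:layer}
\fib(\Tot_sV^\bullet\to\Tot_{s-1}V^\bullet)\simeq\Sigma^{-s}N^sV,
\end{equation}
and that $\pi_*N^sV\subset\pi_*V^s$ is the intersection of the kernels of the codegeneracies. Recall also that $\Tot_s$ can be computed as a finite limit.

\begin{definition}
Let $c\ge1$. A cube $\cX$ is \emph{$c$-good} if $N_\sigma\cX$ is $c|\sigma|$-connective for every $\sigma$. A cosimplicial module is \emph{$c$-good} if all of its codegeneracy cubes are. Diagrams of algebras are $c$-good if their underlying diagrams of modules are.
\end{definition}

By \eqref{eq:layer}, the partial totalizations of a $1$-good cosimplicial module are connective.

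\begin{lemma}\label{lem:good}
The $c$-good $s$-cubes include the constant cubes on connective modules. They are closed under colimits, extensions, retracts, and objectwise tensor products.
\end{lemma}

\begin{proof}
Since $N_\sigma$ is exact and preserves colimits, only tensor products need an argument. For a module $V$, let $V_\sigma$ be the cube with constant value $V$ on the subsets containing $\sigma$, and zero elsewhere. Then $N_\rho(V_\sigma)$ is $V$ if $\rho=\sigma$, and zero otherwise.

Every cube $\cX$ has a finite filtration with quotients $(N_\sigma\cX)_\sigma$. For a $1$-cube $f\colon V\to V'$, this filtration is the fiber sequence
\[
(\fib f\to0)\longrightarrow(V\to V')\longrightarrow(V'=V').
\]
In general one applies this sequence in each direction in turn. It remains to note that $V_\sigma\otimes V'_\rho\simeq(V\otimes V')_{\sigma\cup\rho}$ and $|\sigma\cup\rho|\le|\sigma|+|\rho|$.
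\end{proof}

\begin{lemma}\label{lem:gain}
Let $\overline T(R)=\cofib(R\to TR)$. If $\cX$ is a $c$-good cube in $\Alg_m$, then $\Sigma^{-m}\overline T(\cX)$ and $T(\cX)$ are $c$-good.
\end{lemma}

\begin{proof}
The space $\E_m(r)$ is nonempty and $(m-2)$-connected, and $\E_n(r)$ is $(m-1)$-connected. So the cofiber $Q(r)$ of $\Sigma^\infty_+\E_m(r)\to\Sigma^\infty_+\E_n(r)$ is $m$-connective. The monadic resolution presents $\Sigma^{-m}\overline T(\cX)$ as the realization of a simplicial cube with terms
\[
\bigoplus_{r\ge0}\bigl(\Sigma^{-m}Q(r)\otimes_{\mathbb S}(\Free_m^q\cX)^{\otimes r}\bigr)_{h\Sigma_r}.
\]
These terms and their realization are $c$-good by Lemma~\ref{lem:good}. Finally, $T(\cX)$ is an extension of $\overline T(\cX)$ by $\cX$.
\end{proof}

\begin{construction}\label{con:cobar}
Let $\Coalg_W$ be the $\infty$-category of $W$-coalgebras in $\Alg_n$. We write $\Map_W$ for spaces of coalgebra maps. For $C\in\Coalg_W$, the two-sided cobar construction is a cosimplicial object
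\[
X_C^\bullet=UW^\bullet C
\]
of $\Alg_m$, whose codegeneracies are given by the counit $W\to\mathrm{id}$.

Each $FR$ is canonically a coalgebra, and $FX_C^\bullet=W^{\bullet+1}C$ is the cofree resolution of $C$. This resolution has limit $C$ in $\Coalg_W$, and it is split in $\Alg_n$; see the dual of \cite[\S4.7.3]{HA}. For every $\E_m$-algebra $R$, connective or not, cofreeness gives
\begin{equation}\label{eq:adjoint}
\Map_W(FR,C)\simeq\Tot\Map_W(FR,FX_C^\bullet)\simeq\Map(R,\Tot X_C^\bullet).
\end{equation}
If $C=FS$, then $X_C^\bullet=T^{\bullet+1}S$.
\end{construction}

\begin{proposition}\label{prop:cobargood}
The cosimplicial algebras $X_C^\bullet$ and $FX_C^\bullet$ are $m$-good.
\end{proposition}

\begin{proof}
Let $\cX_s$ be the $s$-cube in $\Alg_n$ obtained from $W^sC$ by applying the counit to each of the $s$ factors. Then $U\cX_s$ is the codegeneracy $s$-cube of $X_C^\bullet$. The cube $\cX_0=C$ is $m$-good, and $\cX_{s+1}$ is the map of $s$-cubes $W\cX_s\to\cX_s$.

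By the triangle identity, this map has the section $U\cX_s\to TU\cX_s$ after applying $U$. Its fiber is therefore $\overline T(U\cX_s)$. The total fibers of $\cX_{s+1}$ are thus of two kinds. Those not involving the new direction are the $N_\sigma\cX_s$. Those involving it are the $N_\sigma\overline T(U\cX_s)$. If $\cX_s$ is $m$-good, the latter are $m(|\sigma|+1)$-connective by Lemma~\ref{lem:gain}. By induction $X_C^\bullet$ is $m$-good. The same lemma then applies to $FX_C^\bullet$.
\end{proof}

\subsection{Partial totalizations}

\begin{lemma}\label{lem:commute}
Let $X^\bullet$ be a $1$-good cosimplicial object in the domain of $\Phi$, where $\Phi$ is either a functor of bar type or $L$. Then
\[
\Phi(\Tot_\ast X^\bullet)\longrightarrow\Tot_\ast\Phi(X^\bullet)
\]
is a pro-isomorphism.
\end{lemma}

\begin{proof}
First let $\Phi(R)=E\otimes R^{\otimes r}$ with $E$ connective. Consider the $r$-fold cosimplicial module $E\otimes X^{\bullet}\otimes\dots\otimes X^{\bullet}$ as a diagram of constant pro-modules. Tensor products commute with finite limits, so the source tower represents the limit of this diagram over $\Delta^r$. The target tower represents its limit over the diagonal. These limits agree because $\Delta^{\mathrm{op}}$ is sifted. Both towers consist of connective modules, by Lemma~\ref{lem:good}.

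Since $\Tot_s$ commutes with realizations, the spectral sequence of a simplicial module gives the claim for all functors of bar type. By \eqref{eq:bar} it holds for $L$ when $m$ is finite.

Now let $m=\infty$. By Lemmas~\ref{lem:approx} and~\ref{lem:good}, the latter applied over $A$, the cosimplicial module $\Sigma^{-\ell}D_\ell(X^\bullet)$ is $1$-good. So both $\Tot_sD_\ell(X^\bullet)$ and $D_\ell(\Tot_sX^\bullet)$ are $\ell$-connective for all $s$. The comparison maps for $L_\ell$ and $L_\infty$ therefore agree on $\pi_j$ for $j<\ell$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $C\in\Coalg_W$, let $A=\pi_0C$, and let $P_s=\Tot_sX_C^\bullet$.
\begin{enumerate}
\item Each $P_s$ is a thickening of $A$, and the fiber of $P_s\to P_{s-1}$ is $(m-1)s$-connective.
\item Both of the canonical maps $FP_\ast\to\Tot_\ast FX_C^\bullet\leftarrow C$ are pro-isomorphisms.
\end{enumerate}
\end{proposition}

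\begin{proof}
The counit of $W$ is an isomorphism on $\pi_0$. Hence $\pi_0X_C^\bullet$ and $\pi_0FX_C^\bullet$ are constant with value $A$, and both diagrams lie over $A$.

The connectivity statement in (1) follows from Proposition~\ref{prop:cobargood} and \eqref{eq:layer}. In particular, $P_s$ is connective and $\pi_0P_s\to\pi_0P_0=A$ is surjective. The restriction of $X_C^\bullet$ to $\Delta_{\le s}$ is a diagram of $P_s$-bimodules. So \eqref{eq:layer} gives a finite filtration of $\pi_jP_s$ by sub-bimodules, whose quotients are subquotients of the groups $\pi_{j+t}X_C^t$ for $t\le s$. These are central bimodules on which $\pi_0P_s$ acts through $A$, because $X_C^t$ underlies an $\E_n$-algebra. For $j=0$ the top quotient is $A$. This proves (1). The same argument shows that $\Tot_sFX_C^\bullet$ is a thickening of $A$.

For (2), the map out of $C$ is a pro-isomorphism because $FX_C^\bullet$ is split. For the other map, use \eqref{eq:LF} to form the sequence
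\[
L_m(P_\ast)\simeq L_n(FP_\ast)\longrightarrow L_n(\Tot_\ast FX_C^\bullet)\longrightarrow\Tot_\ast L_n(FX_C^\bullet)\simeq\Tot_\ast L_m(X_C^\bullet).
\]
The composite is a pro-isomorphism by Lemma~\ref{lem:commute} applied to $X_C^\bullet$. The second arrow is a pro-isomorphism by the same lemma applied to $FX_C^\bullet$. Hence so is the first arrow, and Proposition~\ref{prop:whitehead} completes the proof.
\end{proof}

\section{Descent}

In this section we prove Theorems~\ref{thmA} and~\ref{thmB}. We first treat the coalgebras of the form $FR$, and then all coalgebras.

\subsection{The universal property for nilpotent targets}

For $R\in\Alg_m$, write
\[
R_s=\Tot_sT^{\bullet+1}R\qquad\text{and}\qquad \widehat R=\lim R_s=\Tot T^{\bullet+1}R.
\]
The algebra $\widehat R$ is connective, since the maps $\pi_0R_s\to\pi_0R_{s-1}$ are surjective by Proposition~\ref{prop:key}(1).

\begin{theorem}\label{thm:completion}
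Let $R\in\Alg_m$.
\begin{enumerate}
\item The tower $R_\ast$ is a completion tower for $R$. In particular, $\tau R_\ast$ and $\widehat R$ do not depend on $n$.
\item The map $R\to R_\ast$ is a pro-isomorphism if and only if $R$ is NC-nilpotent. In that case $R\simeq\widehat R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:key} to $C=FR$. The map $C\to\Tot_\ast FX_C^\bullet$ factors through $FR\to FR_\ast$, which is therefore a pro-isomorphism. By Lemma~\ref{lem:proiso} and \eqref{eq:LF}, so is $L(R)\to L(R_\ast)$. Lemma~\ref{lem:recognize} now gives (1).

If $R$ is NC-nilpotent, then it is a thickening of $R^{\ab}$, and Proposition~\ref{prop:whitehead} shows that $R\to R_\ast$ is a pro-isomorphism. Conversely, suppose this map is a pro-isomorphism. For each $j$, the map $\pi_jR\to\pi_jR_s$ is injective for large $s$. It carries $\Gamma^i\pi_jR$ into $\Gamma^i\pi_jR_s$, which vanishes for large $i$.
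\end{proof}

\begin{corollary}\label{cor:maps}
Let $R$ be any $\E_m$-algebra and let $S\in\Alg_m$. Then $\Map_W(FR,FS)\simeq\Map(R,\widehat S)$. If $S$ is NC-nilpotent, then $F$ induces an equivalence
\[
\Map(R,S)\xrightarrow{\ \simeq\ }\Map_W(FR,FS).
\]
\end{corollary}

\begin{proof}
Combine \eqref{eq:adjoint} with Theorem~\ref{thm:completion}(2).
\end{proof}

\begin{remark}
Testing Theorem~\ref{thm:completion}(1) against discrete algebras identifies the pro-algebra $\pi_0R_\ast$ with Kapranov's tower $\{\pi_0R/\Gamma^s\pi_0R\}_s$.
\end{remark}

\subsection{Formal algebras}

\begin{definition}\label{def:formal}
A tower $X_\ast$ of thickenings of a discrete commutative algebra $A$ is \emph{formal} if $X_\ast^{\ab}\to A$ is a pro-isomorphism and each $\pi_jL(X_\ast)$ is pro-constant. The $\infty$-category $\Form_m$ of \emph{formal $\E_m$-algebras} is the full subcategory of $\Pro(\Nil_m)$ spanned by the objects $\tau X_\ast$, where $X_\ast$ is a formal tower over some $A$.
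\end{definition}

For $m=1$, the second condition says that the towers $\THH_j(X_\ast/k;A)$ are pro-constant. Every NC-nilpotent algebra gives a constant formal tower, so $\tau$ embeds the NC-nilpotent algebras in $\Form_m$. Often there are no other formal algebras.

\begin{proposition}\label{prop:algebraize}
Let $X_\ast$ be a formal tower over $A$. Suppose that $m\ge2$ or that $\Omega^1_{A/\pi_0k}=0$. Then $R=\lim X_s$ is connective, $\pi_0R\cong A$ is central in $\pi_*R$, and $\tau R\simeq\tau X_\ast$.
\end{proposition}

\begin{proof}
We first show that $\Gamma^1\pi_jX_\ast$ is pro-zero for each $j\geq0$. For $m\ge2$ it is zero, so assume $\Omega^1_{A/\pi_0k}=0$. Write $B_s=\pi_0X_s$ and $M_s=\pi_jX_s$. Given $s$, choose $s'\ge s$ such that $B_{s'}^{\ab}\to B_s^{\ab}$ factors through $A$.

For $i\geq1$ and $u\in\Gamma^{i-1}M_s$, the map $b\mapsto[b,u]$ is a $\pi_0k$-linear derivation from $B_s$ to the central bimodule $\Gamma^iM_s/\Gamma^{i+1}M_s$. It factors through $B_s^{\ab}$. It then vanishes on the image of $B_{s'}$, because $A$ has no nonzero derivations. Hence the transition map carries $\Gamma^iM_{s'}$ into $\Gamma^{i+1}M_s$ for all $i\ge1$. Since $\Gamma^NM_s=0$ for some $N$, repeating this choice $N$ times proves the claim.

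The case $j=0$ shows that $I_\ast=\ker(\pi_0X_\ast\to A)$ is pro-zero, so $\pi_0X_\ast$ is pro-constant with value $A$. Let $j\ge1$, and suppose that $\pi_iX_\ast$ is pro-constant for $i<j$. Then $\lim\tau_{<j}X_s\to\tau_{<j}X_\ast$ is a pro-isomorphism. By Lemma~\ref{lem:proiso}, the homotopy groups of $L(\tau_{<j}X_\ast)$ are pro-constant. So are those of $L(X_\ast)$, by assumption. Lemma~\ref{lem:hurewicz} shows that
\[
\pi_jX_\ast/(\Gamma^1\pi_jX_\ast+I_\ast\pi_jX_\ast)
\]
is pro-constant. The denominator is pro-zero, so $\pi_jX_\ast$ is pro-constant.

By induction, $R\to X_\ast$ is a pro-isomorphism. Thus $R$ is connective, $\pi_0R\cong A$, and $\Gamma^1\pi_jR=0$ for all $j$. Proposition~\ref{prop:whitehead} gives $\tau R\simeq\tau X_\ast$.
\end{proof}

\subsection{The classification of coalgebras}

\begin{theorem}\label{thm:descent}
For $1\le m<n\le\infty$, the formula $\tau X_\ast\mapsto\lim FX_s$ defines an equivalence of $\infty$-categories
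\[
G\colon\Form_m\xrightarrow{\ \simeq\ }\Coalg_W.
\]
It sends an NC-nilpotent algebra $R$ to the coalgebra $FR$.
\end{theorem}

\begin{proof}
We first construct $G$. Let $X_\ast$ be a formal tower. By \eqref{eq:LF}, the tower $FX_\ast$ is formal in $\Alg_n$. Since $n\ge2$, Proposition~\ref{prop:algebraize} gives $\tau(\lim FX_s)\simeq\tau FX_\ast$. For $D\in\Alg_n$ we obtain
\[
\Map(\tau X_\ast,\tau UD)\simeq\Map(\tau FX_\ast,\tau D)\simeq\Map(\lim FX_s,D).
\]
So the formula defines a left adjoint to $\tau U\colon\Alg_n\to\Form_m$. This adjunction restricts to $F\dashv U$ on the full subcategory of NC-nilpotent algebras, which contains the image of the right adjoint. Its comonad is therefore $W$, and we let $G$ be the comparison functor. By Corollary~\ref{cor:generate} and the Yoneda lemma, $G$ is conservative.

Now let $C\in\Coalg_W$, and write $X^\bullet=X_C^\bullet$ and $P_s=\Tot_sX^\bullet$. Apply $\pi_0$ and $L$ to the pro-isomorphisms of Proposition~\ref{prop:key}(2). This shows that $P_\ast$ is a formal tower over $\pi_0C$.

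We claim that $\tau P_\ast$ is the totalization of $\tau X^\bullet$ in $\Pro(\Nil_m)$. Put $P_{s,j}=\tau_{\ge0}\Tot_s\tau_{\le j}X^\bullet$. It lies in $\Nil_m$ by the filtration argument of Proposition~\ref{prop:key}(1), and it is the $s$-th partial totalization of $\tau_{\le j}X^\bullet$ there. The inclusion into pro-objects preserves finite limits. So the tower $\{P_{s,j}\}_j$ represents $\Tot_s\tau X^\bullet$. The algebra $P_{s,j}$ is $j$-truncated, and $P_s\to P_{s,j}$ is an isomorphism on $\pi_i$ for $i\le j-s$. Hence this tower is interleaved with the Postnikov tower of $P_s$, and $\Tot_s\tau X^\bullet\simeq\tau P_s$. Taking the limit over $s$ proves the claim.

The resulting coalgebra map $G(\tau P_\ast)\to\Tot FX^\bullet\simeq C$ is an equivalence by Proposition~\ref{prop:key}(2). Since the coalgebras $FX^t$ are cofree, for any $Z\in\Form_m$ we have
\[
\Map(Z,\tau P_\ast)\simeq\Tot\Map(Z,\tau X^\bullet)\simeq\Tot\Map_W(GZ,FX^\bullet)\simeq\Map_W(GZ,C).
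\]
Thus $G$ has a right adjoint $C\mapsto\tau P_\ast$, and the counit is an equivalence. As $G$ is conservative, the unit is an equivalence as well.
\end{proof}

Combining the theorem with Proposition~\ref{prop:algebraize} gives the remaining assertions of Theorem~\ref{thmB}.

\begin{corollary}\label{cor:m2}
For $2\le m<n\le\infty$, the functor $F\colon\Alg_m\to\Alg_n$ is comonadic.
\end{corollary}

\begin{corollary}\label{cor:unramified}
Let $m=1$. The functor $F$ restricts to an equivalence between
\begin{enumerate}
\item the connective $\E_1$-algebras $R$ such that $\pi_0R$ is central in $\pi_*R$ and $\Omega^1_{\pi_0R/\pi_0k}=0$, and
\item the coalgebras $C\in\Coalg_W$ such that $\Omega^1_{\pi_0C/\pi_0k}=0$.
\end{enumerate}
\end{corollary}

Both conditions in (1) hold if $\pi_0R$ is a quotient of a localization of $\pi_0k$. For example, $\TS$ and $\TB$ are comonadic on connective rings with $\pi_0$ equal to $\mathbb Z$, $\mathbb Z_{(p)}$, or $\mathbb F_p$. For smooth $\pi_0$, the vanishing of $\Omega^1$ is also necessary.

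\begin{proposition}\label{prop:smooth}
Let $m=1$, and let $A$ be a smooth commutative $\pi_0k$-algebra with $\Omega^1_{A/\pi_0k}\ne0$. There is a coalgebra $C$ with $\pi_0C\cong A$ which is not of the form $FS$ for any NC-nilpotent $S$.
\end{proposition}

\begin{proof}
Let $M$ be the bimodule $A\otimes_{\pi_0k}A$ and let $J=\ker(M\to A)$, so that $\Gamma^iM=J^i$. Put $R=A\oplus M[1]$ and $C=FR$. Suppose $C\simeq FS$ as coalgebras, with $S$ NC-nilpotent. By Corollary~\ref{cor:maps} this equivalence comes from a map $R\to S$. By Corollary~\ref{cor:generate}, each map $R\to A\oplus(M/J^i)[1]$ factors through $S$, and the factorization is surjective on $\pi_0$ and $\pi_1$.

Choose $N$ with $\Gamma^N\pi_1S=0$ and take $i=N+1$. Then $J^N/J^{N+1}=0$. But $J^N/J^{N+1}\cong\mathrm{Sym}^N_A\Omega^1_{A/\pi_0k}$ is nonzero.
\end{proof}

\section{Computations}

In this section we compare $\widehat R$ with Kapranov's completion and show that the towers in Theorem~\ref{thm:descent} cannot be replaced by their limits. We finish with the application to $K$-theory. We take $m=1$ and any $2\le n\le\infty$, unless we say otherwise.

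\subsection{Completions of discrete algebras}

In this subsection and the next, $k$ is a field. We use two standard facts about $\Tor$, familiar from Quillen's work on commutative rings \cite{Qui70}.

\begin{lemma}\label{lem:tor}
Let $B$ be a ring and let $B=I_0\supset I_1\supset\cdots$ be two-sided ideals.
\begin{enumerate}
\item Suppose that $I_tI_{t'}\subset I_{t+t'}$ and that the Rees ring $\bigoplus_tI_t$ is left Noetherian. Then $\{\Tor_q^B(B/I_t,M)\}_t$ is pro-zero for all $q>0$ and all finitely generated left modules $M$.
\item Let $A$ be a quotient ring of $B/I_1$. If $\{\Tor_q^B(B/I_t,A)\}_t$ is pro-zero for all $q>0$, then $\Tor_*^B(A,A)\to\{\Tor_*^{B/I_t}(A,A)\}_{t\ge1}$ is a pro-isomorphism in each degree.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take a resolution $P_\bullet$ of $M$ by finitely generated free modules. Let $Z$ be the image of $P_q$ in $P=P_{q-1}$. Then $\Tor^B_q(B/I_t,M)\cong(Z\cap I_tP)/I_tZ$. The graded module $\bigoplus_t(Z\cap I_tP)$ over the Rees ring is generated in degrees at most $c$, for some $c$. Hence $Z\cap I_{t+c}P\subset I_tZ$.

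For (2), use derived tensor products. The map
\[
A\otimes_BA\simeq A\otimes_{B/I_t}(B/I_t\otimes_BA)\longrightarrow A\otimes_{B/I_t}A
\]
has fiber $A\otimes_{B/I_t}\tau_{\ge1}(B/I_t\otimes_BA)$. Its homotopy groups are pro-zero by the $\Tor$ spectral sequence.
\end{proof}

Recall that a discrete algebra $R$ is \emph{quasi-free} if the kernel of $R\otimes R\to R$ is a projective bimodule. Free algebras are examples. Following \cite{Kap98}, we call $R$ \emph{NC-complete} if $R\cong\lim R/\Gamma^iR$.

\begin{proposition}\label{prop:kapranov}
Let $R$ be a discrete algebra. Suppose that $\bigoplus_i\Gamma^iR$ is left Noetherian, or that $R$ is finitely generated and quasi-free. Then $\{R/\Gamma^iR\}_{i\geq1}$ is a completion tower for $R$. In particular, $\widehat R\simeq\lim R/\Gamma^iR$.
\end{proposition}

\begin{proof}
Let $A=R^{\ab}$. Consider the augmented $A$-algebras $B=A\otimes R$ and $B_i=A\otimes R/\Gamma^iR$, with augmentation ideals $J$ and $J_i$. By Lemma~\ref{lem:recognize} and \eqref{eq:bar}, we must show that $\Tor_*^B(A,A)\to\{\Tor_*^{B_i}(A,A)\}_i$ is a pro-isomorphism. In the first case this follows from Lemma~\ref{lem:tor}, because $\Tor^B_q(B_i,A)\cong\Tor^R_q(R/\Gamma^iR,A)$.

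In the second case, consider the maps of pro-groups
\[
\Tor_q^B(A,A)\longrightarrow\{\Tor_q^{B_i}(A,A)\}_i\longrightarrow\{\Tor_q^{B_i/J_i^t}(A,A)\}_{i,t}\cong\{\Tor_q^{B/J^t}(A,A)\}_t.
\]
For the last isomorphism, note that $[B,J^t]\subset J^{t+1}$ since $B=A\oplus J$ with $A$ central. So $A\otimes\Gamma^iR\subset J^i$, and $B_i/J_i^t=B/J^t$ for $t\le i$. It suffices to show that the composite and the second arrow are isomorphisms.

The left $B$-module $J\cong\ker(R\otimes R\to R)\otimes_RA$ is projective. Hence $\Tor^B_q(B/J^t,A)$ vanishes for $q\ge2$. For $q=1$ it is $J^t/J^{t+1}$, with zero transition maps. By Lemma~\ref{lem:tor}(2), the composite is an isomorphism.

Every finitely generated NC-nilpotent algebra is Noetherian. Indeed, a finite set of generators generates a nilpotent, hence finite-dimensional, Lie subalgebra $\mathfrak g$, and the algebra is a quotient of the enveloping algebra of $\mathfrak g$. This applies to $B_i$, so $J_i$ is finitely generated. It then applies to the Rees ring $\bigoplus_tJ_i^tz^t\subset B_i[z]$. By both parts of Lemma~\ref{lem:tor}, the map $\Tor_q^{B_i}(A,A)\to\{\Tor_q^{B_i/J_i^t}(A,A)\}_t$ is a pro-isomorphism for each $i$. So the second arrow is an isomorphism.
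\end{proof}

\begin{example}
Let $R$ be the $\hbar$-adic completion of the algebra generated by $x$, $y$, and a central element $\hbar$, subject to $[x,y]=\hbar$. This ring is Noetherian and $\Gamma^iR=\hbar^iR$, so its Rees ring is a polynomial ring over $R$. Thus $R\simeq\widehat R$, although $R$ is not NC-nilpotent.
\end{example}

\subsection{The noncommutative plane}

\begin{theorem}\label{thm:plane}
Let $R=k\langle x,y\rangle$ and let $S=\widehat R\simeq\lim R/\Gamma^tR$.
\begin{enumerate}
\item The algebra $S$ is NC-complete.
\item The map $FR\to FS$ is not an equivalence.
\item The map $S\to\widehat S$ is not an equivalence.
\item No full subcategory of $\Alg_1$ containing $k[x]$ is carried by $F$ equivalently onto $\Coalg_W$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) In the Poisson algebra $\mathrm{gr}_\Gamma$ of any discrete algebra, $\mathrm{gr}^{i+1}$ is spanned by the elements $a\{b,u\}$ with $a,b\in\mathrm{gr}^0$ and $u\in\mathrm{gr}^i$. For $R$ we have $\mathrm{gr}^0=k[x,y]$, so by the Leibniz rule we may take $b\in\{x,y\}$. We also have $a\{x,u\}=\{x,au\}-\{x,y\}(\partial_ya)u$, and similarly for $y$. Therefore
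\[
\mathrm{gr}^{i+1}R=\{x,\mathrm{gr}^iR\}+\{y,\mathrm{gr}^iR\}+\{x,y\}\,\mathrm{gr}^iR.
\]
By successive approximation, every element of $\ker(S\to k[x,y])$ has the form $[x,u]+[y,v]+[x,y]w$ with $u,v,w\in S$. Thus $R^{\ab}\cong S^{\ab}$.

By the first sentence and induction, $\mathrm{gr}^iR\to\mathrm{gr}^iS$ is surjective for all $i$. So $R/\Gamma^tR\to S/\Gamma^tS$ is surjective. The projection $S\to R/\Gamma^tR$ provides a left inverse, so it is an isomorphism. This proves (1).

(2) Augment $R$ and $S$ by sending $x$ and $y$ to zero. We have $\Tor_2^R(k,k)=0$. By \eqref{eq:LF} and \eqref{eq:bar} with $A=k$, it suffices to show that $\Tor_2^S(k,k)\ne0$.

Give $x$ weight zero and $y$ weight one. Identify the weight $r$ part $R(r)$ with $k[x_0,\dots,x_r]$ by
\[
x^{a_0}yx^{a_1}y\cdots yx^{a_r}\longmapsto x_0^{a_0}x_1^{a_1}\cdots x_r^{a_r}.
\]
Let $\dd_r$ be the ideal generated by the differences $x_{i-1}-x_i$. The ideals $\Gamma^tR$ are homogeneous, and we claim that
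\[
\dd_r^{\,t}\subset\Gamma^tR\cap R(r)\subset\dd_r^{\,\max(t-r,0)}.
\]
For the first inclusion, $\prod_i(x_{i-1}-x_i)^{a_i}$ corresponds to $\mathrm{ad}_x^{a_1}(y)\cdots\mathrm{ad}_x^{a_r}(y)\in\Gamma^{\sum a_i}R$. The products with $\sum a_i\ge t$ span $\dd_r^{\,t}$ over $k[x_0]$. For the second, let $H_t$ be the sum over $r$ of the right-hand sides. Multiplication by $x$ on either side preserves $H_t$. Multiplication by $y$ on either side carries $H_t$ into $H_{t+1}$. So does $\mathrm{ad}_x$, which acts on $R(r)$ as $x_0-x_r$. Hence the $H_t$ are ideals with $[R,H_t]\subset H_{t+1}$, and $\Gamma^tR\subset H_t$.

Let $S(r)$ be the $\dd_r$-adic completion of $R(r)$, so that
\[
S(0)=k[x],\qquad S(1)=k[x_0][[x_1-x_0]],\qquad S(2)=k[x_0][[x_1-x_0,x_2-x_0]].
\]
By the claim, $S$ lies between the graded algebra $S'=\bigoplus_rS(r)$ and the product $\prod_rS(r)$. The quotient map $S'\to S'/\bigoplus_{r\ge3}S(r)$ therefore factors through $S$. It induces an isomorphism on the weight two part of $\Tor(k,k)$. So the weight two part of $\Tor_2^{S'}(k,k)$ injects into $\Tor_2^S(k,k)$.

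We compute this part with the normalized bar construction relative to $S(0)=k[x]$. In weight two it has only two terms, in simplicial degrees two and one, and the differential is the multiplication
\[
k\otimes_{k[x]}S(1)\otimes_{k[x]}S(1)\otimes_{k[x]}k\longrightarrow k\otimes_{k[x]}S(2)\otimes_{k[x]}k.
\]
The tensor products here are derived, but both sides are discrete. Indeed, $k\otimes_{k[x]}S(1)$ and $S(1)\otimes_{k[x]}k$ are both the flat $k[x]$-module $k[[x]]$. On the right, $x_0,x_2$ is a regular sequence in $S(2)$ with quotient $k[[x_1]]$. So the weight two part of $\Tor_2^{S'}(k,k)$ is the kernel of the multiplication
\[
k[[x]]\otimes_{k[x]}k[[x]]\longrightarrow k[[x]].
\]
After tensoring with $k(x)$, this map becomes $k((x))\otimes_{k(x)}k((x))\to k((x))$. That is not injective, since $k((x))\ne k(x)$.

(3) By \eqref{eq:adjoint}, completion is the monad of an adjunction between $\Alg_1$ and $\Coalg_W$. Let $\eta\colon R\to S$ be its unit at $R$. The unit $S\to\widehat S$ and the completed map $\widehat\eta\colon S\to\widehat S$ are both sections of the multiplication of this monad. If the first were an equivalence, the second would be one too. The triangle identity exhibits $F(\eta)$ as a retract of $F(\widehat\eta)$. So $F(\eta)$ would be an equivalence, contradicting (2).

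(4) Suppose there is such a subcategory. It contains an algebra $R'$ with $FR'\simeq FR$ as coalgebras. Since $k[x]$ is the free $\E_1$-algebra on one generator, full faithfulness and Corollary~\ref{cor:maps} give $\Omega^\infty R'\simeq\Omega^\infty\widehat{R'}$. Hence $R'\simeq\widehat{R'}$. By the same corollary, the equivalence $FR\simeq FR'$ is $F(f)$ for some $f\colon R\to R'$. Then $\widehat f$ is an equivalence, and it identifies $f$ with $\eta$. This again contradicts (2).
\end{proof}

\begin{remark}
Tensor powers of a rational ring spectrum agree over $\mathbb S$ and over $\mathbb Q$. So $\mathbb Q\langle x,y\rangle$ is also a counterexample for $\TS$ and $\TB$ over the sphere spectrum.
\end{remark}

\subsection{Nonconnective rings}

Without connectivity, $F$ is not even conservative on rings with commutative homotopy groups.

\begin{example}\label{ex:nonconnective}
Let $k=\mathbb S$, and let $R$ be a Morava $K$-theory of positive finite height at the prime $p$. The $\E_2$-ring $\TB(R)$ has $p=0$, so it receives a ring map from $H\mathbb F_p$ by the Hopkins--Mahowald theorem \cite[\S5]{ACB19}. Its unit then factors through $R\otimes H\mathbb F_p=0$. Thus $\TB(R)=0$, and likewise $\TS(R)=0$.

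For $m=2$, let $R$ be the $\E_2$-ring of Hochschild cochains of $\mathbb Q[x]$. Its homotopy lies in degrees $0$ and $-1$, and its bracket satisfies $[\partial_x,x]=\pm1$. The bracket is preserved by $\E_2$-maps and vanishes in any $\E_3$-ring. Hence $FR=0$ for every $n\ge3$.
\end{example}

\subsection{Algebraic \texorpdfstring{$K$}{K}-theory}

We return to an arbitrary connective base $k$ for the functor $T$. The invariants $\THH$ and $\TC$ below are taken over the sphere spectrum.

\begin{theorem}\label{thm:K}
Let $R$ be an NC-nilpotent $\E_1$-algebra, and let $E$ be $\THH$, $\TC$, or $K$. Then $E(R)\to\Tot E(T^{\bullet+1}R)$ is an equivalence.
\end{theorem}

\begin{proof}
Let $X^\bullet=T^{\bullet+1}R$ and $Z_s=\Tot_s\THH(X^\bullet)$. The underlying cosimplicial ring spectrum of $X^\bullet$ is $1$-good, and $\THH$ is of bar type over the sphere. By Lemma~\ref{lem:good}, the cyclotomic spectra $Z_s$ are connective. By Theorem~\ref{thm:completion} and Lemmas~\ref{lem:proiso} and~\ref{lem:commute}, the maps
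\[
\THH(R)\longrightarrow\THH(R_\ast)\longrightarrow Z_\ast
\]
are pro-isomorphisms. This proves the claim for $\THH$.

The homotopy orbit spectral sequence shows that $\THH(R)_{hC_p}\to(Z_\ast)_{hC_p}$ is a pro-isomorphism. Homotopy fixed points commute with limits, so $\THH(R)^{tC_p}\simeq\lim Z_s^{tC_p}$. For connective cyclotomic spectra we have
\[
\TC(Z)\simeq\fib\Bigl(Z^{hS^1}\to\prod_p(Z^{tC_p})^{hS^1}\Bigr)
\]
by \cite[Corollary 1.5]{NS18}. Hence $\TC(R)\simeq\lim\TC(Z_s)\simeq\Tot\TC(X^\bullet)$.

By the Dundas--Goodwillie--McCarthy theorem \cite[Theorem 7.0.0.2]{DGM13}, the fiber of $K\to\TC$ inverts maps of connective ring spectra which are surjective on $\pi_0$ with nilpotent kernel. Every map in the diagram $R\to X^\bullet$ is of this kind, since $\pi_0X^\bullet$ is constant with value $R^{\ab}$. So this fiber is constant on the diagram, and the claim for $K$ follows from the claim for $\TC$.
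\end{proof}

\end{document}
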